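# Tomography of clock signals using an unknown reference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two independent reset clocks characterise each other completely. The order of their ticks in a single run determines both waiting-time distributions up to the unit of time, provided only that each has a density and a finite mean. Neither clock needs to be known or Poissonian, and the two need not be alike. If a clock may emit several ticks at once, exactly one further ambiguity appears. For finite clocks we give an estimator whose error after $N$ ticks scales as $N^{-1/(2k)}$, where $k$ is set by the short-time behaviour of the waiting times, and we show that this exponent is optimal.

> *'Tis with our judgments as our watches, none*
> *Go just alike, yet each believes his own.*
>
> Alexander Pope, *An Essay on Criticism*

## I. Introduction

**Motivation.** A ticking clock is usually described by the distribution of the time between its ticks. This description refers to a background time that no observer can read. What an observer can record is the order in which different clocks tick [2, 3]. It is therefore natural to ask how much is lost in passing from the first description to the second [2].

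Nurgalieva, Silva and Renner [1] showed that only the unit of time is lost for a reset clock whose distribution is fixed by its moments, provided that the second clock is known to be a Poisson process. In probability theory, the recovery of a point process from Poisson counts goes back to Kingman [4]. However, being Poissonian is itself a statement about background time, so the reference has to be taken on trust.

Domínguez, Chubb and Woods recently removed the trusted reference for one figure of merit, the precision. They use either clocks promised to be equally precise [5], or a delayed trigger whose fluctuations are small or separately estimated [6]. In metrology, the noise of two dissimilar clocks is usually separated with the help of a third [7]. These results leave open whether two unknown, unrelated clocks can reveal their full distributions.

**Setting.** Two independent clocks $A$ and $B$, each with i.i.d. waiting times, run side by side. The observer does not start, synchronise or tune them. The only record is a sequence of letters such as $ABBABAAB\ldots$, listing which clock ticked.

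**Contribution.** We prove that this sequence determines both waiting-time distributions, and we give a reconstruction formula (Theorem 1). Compared with the result of [1] for reset clocks, the Poisson reference is replaced by an arbitrary unknown one, the reference is reconstructed as well, and the moment condition is reduced to a finite mean. We also find all pairs of clocks with the same statistics when simultaneous ticks are allowed (Theorem 2), and the optimal rate of convergence for finite clocks (Theorem 3).

**Structure.** Sec. II defines the observed statistics, and Sec. III describes a kind of noise that they cannot attribute to either clock. Sec. IV contains the reconstruction and Sec. V treats finite samples. Sec. VI examines the i.i.d. assumption, and Sec. VII concludes. The technical steps are proved in the appendices.

## II. Two reset clocks always have well-defined ordering statistics

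**Modelling the clocks.** Unless stated otherwise, a *clock* has i.i.d. waiting times $X\ge0$ with mean $0<\mu<\infty$. Their law consists of a density and possibly an atom at zero. The atom describes simultaneous ticks, which are recorded as repeated letters.

A clock is *serial* if there is no atom, and we then write $\omega$ for its density. The reset clocks of [1] are serial. We use the Laplace transform
$$\varphi(\theta)=\mathbb E\,e^{-\theta X},\qquad \operatorname{Re}\theta\ge0 .$$
The weight of the atom is $\varphi(\infty)$.

Let $\Pr(n|t)$ be the probability of exactly $n$ further ticks within time $t$ of a tick. As a function of $t$ it is bounded, has integral $\mu$, and has Laplace transform $\varphi^n(1-\varphi)/\theta$.

**A single run is enough.** We use a standard fact of renewal theory [8, Ch. VII]. A renewal process whose waiting time has a density and a finite mean can be coupled to its stationary version so that the two eventually coincide, whatever the initial delay. In particular, the stationary version is mixing. An atom at zero only attaches i.i.d. geometric multiplicities to the ticks.

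Two independent mixing processes are jointly ergodic. Hence every finite block of letters almost surely has a limiting frequency, which does not depend on the initial delays. We call these frequencies the *ordering statistics*.

**The blocks we count.** Let $p(n,m)$ be the fraction of letters $A$ that open a block $AwB$ in which $w$ contains $n$ letters $A$ and $m$ letters $B$, in any order.

Seen from a typical tick of $A$, the clock $B$ is stationary. Its next tick has density $\Pr_B(0|t)/\mu_B$, so its $(m+1)$-th tick has density $\Pr_B(m|t)/\mu_B$. Therefore
$$p(n,m)=\frac1{\mu_B}\int_0^\infty {\Pr}_A(n|t)\,{\Pr}_B(m|t)\,dt .\tag{1}$$

Rescaling both clocks does not change the record, so we choose the unit of time $\mu_B=1$. The other mean is then observable: $\mu:=\mu_A=\sum_m p(0,m)$.

Parseval's identity turns (1) into
$$p(n,m)=\frac1{2\pi}\int_{\mathbb R}x^ny^m(1-x)(1-y)\,\frac{du}{u^2},\qquad x=\varphi_A(iu),\quad y=\varphi_B(-iu).\tag{2}$$
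The data are thus moments of a measure on an unknown curve $\Gamma=\{(x(u),y(u))\}$, which lies in the closed bidisc $|x|,|y|\le1$.

## III. Blurring: noise that can be moved between clocks

Given a clock $A$ and $c>0$, define the *blurred* clock $A^c$ as follows. Draw a waiting time $X$, then a Poisson number of mean $X/c$, and add up that many independent exponential times of mean $c$. This gives
$$\varphi_{A^c}(\theta)=\varphi_A\!\left(\frac{\theta}{1+c\theta}\right),\tag{3}$$
which is the transition rule of Feller's branching diffusion [9]. We set $A^0=A$.

Blurring preserves the mean and adds $2c\mu$ to the variance. It also produces an atom at zero of weight $\varphi_A(1/c)>0$.

**Exchange lemma.** *The pairs $(A^c,B)$ and $(A,B^c)$ have the same ordering statistics.*

*Proof.* Let $S_n$ and $T_m$ be the tick times of $A$ and $B$, both started at time zero. Take two further independent Poisson processes of rate $1/c$, with counting functions $\Pi,\Pi'$ and arrival times $\tau_j,\tau'_j$, where $\tau_0=0$. Define
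$$\hat S_n=\tau'_{\Pi(S_n)+1},\qquad \hat T_m=\tau_{\Pi'(T_m)} .$$
Then $\hat S$ is a delayed copy of $A^c$ independent of $T$, and $\hat T$ is a copy of $B^c$ independent of $S$. Almost surely,
$$\hat S_n<T_m\iff \Pi(S_n)<\Pi'(T_m)\iff S_n<\hat T_m .$$
So $(\hat S,T)$ and $(S,\hat T)$ produce the same letters, apart from finitely many ties at time zero. ∎

The ordering therefore cannot tell which of the two clocks was blurred. We show next that this is the only ambiguity. It disappears for serial clocks, because a blurred clock is never serial.

## IV. Reconstruction of the waiting times of two unknown clocks

**Theorem 1.** *Let $A$ and $B$ be independent serial clocks. The frequencies $p(n,m)$ determine both $\omega_A$ and $\omega_B$, in the unit $\mu_B=1$.*

We reconstruct the function
$$v_A(z)=\frac1{\varphi_A^{-1}(z)},\qquad \varphi_A(\infty)<z<1,$$
where the inverse is taken on the positive real axis. This function is real-analytic and determines $\varphi_A$. The first three steps below do not use seriality.

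**An observable functional.** For a function $f(x,y)$ on $\Gamma$, put
$$\Lambda[f]=\frac1{2\pi}\int_{\mathbb R}f(x,y)\left(\frac{1-x}{iu}\right)^2du .$$
The weight is integrable, since its modulus is at most $\min(\mu^2,4/u^2)$.

The function $\varphi_A^n(1-\varphi_A)^2/\theta^2$ is holomorphic in the right half-plane, continuous on its closure, and $O(|\theta|^{-2})$. Closing the contour gives $\Lambda[x^n]=0$. Moreover, (2) gives
$$p(n,j)-p(n+1,j)=\Lambda[x^ny^{j+1}]-\Lambda[x^ny^j].$$
Summing over $j$,
$$\Lambda[x^ny^m]=\sum_{j=0}^{m-1}\big(p(n,j)-p(n+1,j)\big).\tag{4}$$
If $f$ is holomorphic near the closed bidisc, its Taylor series converges uniformly on $\Gamma$. So (4) expresses $\Lambda[f]$ in terms of the data.

**A pole that isolates one clock.** For real $z<1$ close to $1$, the function $\varphi_A-z$ has exactly one zero $\theta_z$ in the closed right half-plane, and this zero is real and simple (Appendix A). The residue theorem gives
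$$\Lambda\!\left[\frac1{x-z}\right]=-\frac{(1-z)^2}{\theta_z^2\,\varphi_A'(\theta_z)}=(1-z)^2\,v_A'(z).\tag{5}$$
The clock $B$ has dropped out. However, the pole lies inside the bidisc, so (4) does not apply directly.

**Moving the pole out with the second clock.** Put $\delta=1-z$, $\xi=1-x$ and $\zeta=\mu(1-y)$, and define
$$K(x,y)=\frac{2\delta\,(\xi+\zeta)}{(\delta+\xi)(\delta+\zeta)}=1-\frac{(\delta-\xi)(\delta-\zeta)}{(\delta+\xi)(\delta+\zeta)} .\tag{6}$$
Both $\xi$ and $\zeta$ have non-negative real part on the closed bidisc, so $K$ is holomorphic near it.

On $\Gamma$ we have $\xi=i\mu u+o(u)$ and $\zeta=-i\mu u+o(u)$, so the two cancel to first order near $u=0$. Away from $u=0$, both are much larger than $\delta$ once $\delta$ is small. Appendix A deduces that
$$\sup_\Gamma|K|\le\tfrac12\qquad\text{for all sufficiently small }\delta>0 .\tag{7}$$

Since $x-z=\delta-\xi$, the geometric series for $(1-K)^{-1}$ now gives, uniformly on $\Gamma$,
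$$\frac1{x-z}=\sum_{j=0}^\infty\frac{(\delta-\zeta)\,K^j}{(\delta+\xi)(\delta+\zeta)} .\tag{8}$$
Every term on the right is holomorphic near the closed bidisc. This step is an explicit instance of the approximation idea behind the Oka–Weil theorem [10].

Combining (5) and (8) yields the reconstruction formula
$$\boxed{\;v_A'(1-\delta)=\frac1{\delta^2}\sum_{j=0}^\infty\Lambda\!\left[\frac{(\delta-\zeta)\,K^j}{(\delta+\xi)(\delta+\zeta)}\right]\;}\tag{9}$$
for all sufficiently small $\delta>0$. By (4), the right-hand side depends only on the frequencies $p(n,m)$.

**Fixing the constant of integration.** If $A$ is serial, $v_A$ is analytic on all of $(0,1)$. So (9) determines $v_A'$ on this interval by analytic continuation. Moreover $v_A(z)\to0$ as $z\to0$, and hence
$$\frac1{\varphi_A^{-1}(z)}=\int_0^z v_A'(z')\,dz' .$$
This determines $\varphi_A$, and therefore $\omega_A$.

Under $u\to-u$, Eq. (2) is symmetric in the two clocks. The same steps, with $p$ transposed and $\mu$ replaced by $1/\mu$ in $\zeta$, therefore give $\omega_B$. This proves Theorem 1. ∎

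**Simultaneous ticks.** Without seriality, the constant of integration is no longer fixed. By (3), blurring changes exactly this constant: $v_{A^c}=v_A-c$. This leads to the following classification, proved in Appendix B.

**Theorem 2.** *Let $(A,B)$ and $(A',B')$ be pairs of independent clocks, not necessarily serial, with $\mu_B=\mu_{B'}=1$. The following are equivalent.*

1. *The pairs have the same ordering statistics.*
2. *The pairs have the same frequencies $p(n,m)$.*
3. *After possibly exchanging the two pairs, there is $c\ge0$ with $A'=A^c$ and $B=(B')^c$.*

## V. Finite sampling: early ticks as a resource

**Finite clocks.** A reset clock with a $d$-dimensional clockwork has $\omega(t)=\operatorname{Tr}[Ve^{\mathcal Lt}\rho]$, where $\mathcal L$ generates the evolution before the tick, $V$ is the tick-rate operator and $\rho$ is the reset state [1]. Such a clock is serial. Its transform is a ratio $\varphi=P/Q$ of coprime polynomials with $Q$ monic, and its *degree* $\deg Q$ is at most $d^2$. We call the clock *classical* if its waiting time is the absorption time of a finite Markov chain.

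The *onset order* $\kappa\ge1$ is defined by $\omega(t)=\alpha t^{\kappa-1}+O(t^\kappa)$ with $\alpha>0$. A Poisson clock has $\kappa=1$, and a ladder of $j$ exponential steps has $\kappa=j$.

Fix degrees $r$ and $s$. Let $\mathcal S$ be a set of pairs of serial clocks whose transforms are rational of these degrees, with $\mu_B=1$. We assume that $\mathcal S$ is compact as a set of polynomial coefficients. Put
$$k=\max_{\mathcal S}\,\min(\kappa_A,\kappa_B),\qquad L=2\max(r,s)+2 .$$
We measure errors by $\operatorname{dist}=\|\omega_A-\omega_{A'}\|_1+\|\omega_B-\omega_{B'}\|_1$.

**The estimator.** The sample consists of the $N$ letters that follow a typical tick of $A$. From it we form empirical frequencies $\hat p(n,m)$ for $n,m\le L$, as specified in Appendix D. We then choose a pair in $\mathcal S$ whose frequencies are closest to these in Euclidean norm.

**Theorem 3.**

*(a) There is a constant $C$, depending only on $\mathcal S$, such that for every true pair in $\mathcal S$ and every $\epsilon>0$,*
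$$\Pr(\operatorname{dist}\ge\epsilon)\le\frac{C}{N\epsilon^{2k}} .\tag{10}$$

*(b) If the two clocks of each pair in $\mathcal S$ have equal precision $\mu^2/\sigma^2$, where $\sigma^2$ is the variance, then (10) holds with $k$ replaced by $1$.*

*(c) Suppose that $\mathcal S$ contains a classical pair with $\min(\kappa_A,\kappa_B)=k$, together with all nearby classical pairs of the same degrees with $\mu_B=1$. Then there is $C'>0$ such that, for all large $N$, every estimator has*
$$\Pr\big(\operatorname{dist}\ge C'N^{-1/(2k)}\big)\ge\tfrac14$$
*for some classical pair in $\mathcal S$.*

**Proof outline.** The frequencies with $n,m\le L$ determine all the others, and they can be estimated to order $N^{-1/2}$. They respond linearly to every change of the clocks except a transfer of blur. A transfer of size $c$ is detected only through the atoms it would create, the larger of which has weight of order $c^k$. Equating $c^k$ with $N^{-1/2}$ gives the rate. Appendices C and D contain the full proof.

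The Poisson reference of [1] gives $N^{-1/2}$ errors on individual moments. By (a), this rate holds for both full densities whenever one of the clocks can tick immediately after a reset, that is, $\omega(0)>0$. Memorylessness is not needed. By (b), for finite clocks the equal-precision promise of [5] also gives both densities at this rate, with no high-precision limit.

## VI. Non i.i.d. clocks: what can still be recovered

**Full counting statistics.** Once $B$ has been characterised by Theorem 1, it can be used on an independent clock $Z$ that need not reset. Let $n_Z(t)$ be the steady-state count of $Z$. Suppose that $\log\mathbb E\,e^{\lambda n_Z(t)}=t\chi(\lambda)+o(t)$, with the left side bounded on bounded time intervals.

For every $\epsilon>0$, the expectation lies between constant multiples of $e^{t(\chi-\epsilon)}$ and $e^{t(\chi+\epsilon)}$. Averaging over the duration $T_m$ of $m$ waiting times of $B$ gives
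$$\lim_{m\to\infty}\big(\mathbb E\,e^{\lambda n_Z(T_m)}\big)^{1/m}=\varphi_B(-\chi(\lambda)),$$
provided that $\varphi_B$ is finite near $-\chi(\lambda)$. The left side is observable and $\varphi_B$ is strictly monotone. The asymptotic counting statistics $\chi$ are thus recovered, as in [1] but without a Poisson clock.

**The reset assumption cannot be dropped from Theorem 1.** Let $B$ have waiting times uniform on $[1,2]$. Let $A$ emit bursts whose starting times form an independent copy of $B$. Each burst consists of ticks at offsets $0,U,V$, with $U$ uniform on $(0.1,0.2)$ and $V$ uniform on $(0.3,0.4)$. The pairs $(U,V)$ are i.i.d. across bursts.

Condition on $B$ and on the starting times. At most one tick of $B$ falls within offset $1/2$ of the start of a burst. If its offset is below $1/4$, its position in the record depends only on $U$. Otherwise it depends only on $V$.

Every joint law of $(U,V)$ with these marginals therefore gives the same record statistics, although the law of the interval $V-U$ varies. So even a perfectly known reference can fail to determine a correlated clock.

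## VII. Discussion & Outlook

**Certifying a Poisson reference.** Two Poisson clocks produce an i.i.d. sequence of letters, and [1] discusses such Bernoulli sequences as the relational counterpart of a Poisson process. Theorem 1 supplies the converse. If two independent serial reset clocks produce a Bernoulli sequence, they have the statistics of a Poisson pair, so both are Poissonian. Within this class, the hypothesis of [1] is therefore a property of the record itself.

**Why two clocks suffice.** The long-time drift between two clocks depends on their variances only through $\sigma_A^2/\mu_A+\sigma_B^2/\mu_B$, which is why a third clock is normally used [7]. A transfer of blur preserves exactly this sum. The two terms can be separated because serial clocks never tick twice at the same instant.

**Related inverse problems.** Kwaśnicki proved by complex-analytic methods that a non-degenerate random walk is determined by its distributions on the positive half-line [11]. There the positions are measured on a known scale, whereas our data contain only comparisons. Unknown sampling times have also been studied for Markov chains, under sparsity assumptions [12].

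**Open questions.** Theorem 3 assumes known degrees, and its constants are not explicit. We give no rate for the general class of Theorem 1, where the reconstruction involves analytic continuation. It also remains open which pairs of finite non-reset clocks are determined by their ordering.

## References

[1] N. Nurgalieva, R. Silva and R. Renner, *Tomography of clock signals using the simplest possible reference*, arXiv:2406.12973.

[2] R. Silva, N. Nurgalieva and H. Wilming, *Ticking clocks in quantum theory*, arXiv:2306.01829.

[3] S. Ranković, Y.-C. Liang and R. Renner, *Quantum clocks and their synchronisation – the Alternate Ticks Game*, arXiv:1506.01373.

[4] J. F. C. Kingman, *Poisson counts for random sequences of events*, Ann. Math. Statist. **34**, 1217 (1963).

[5] P. Á. Domínguez, C. Chubb and M. P. Woods, *Measuring clock precision without an ideal time reference*, arXiv:2609.31837.

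[6] P. Á. Domínguez, C. Chubb and M. P. Woods, *Characterising the precision of a clock without any external time reference*, arXiv:2609.31832.

[7] J. E. Gray and D. W. Allan, *A method for estimating the frequency stability of an individual oscillator*, Proc. 28th Annual Symposium on Frequency Control, 243 (1974).

[8] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, 2003).

[9] W. Feller, *Diffusion processes in genetics*, Proc. Second Berkeley Symposium, 227 (1951).

[10] E. L. Stout, *Polynomial Convexity* (Birkhäuser, 2007).

[11] M. Kwaśnicki, *Random walks are determined by their trace on the positive half-line*, arXiv:1902.08481.

[12] F. Barsotti, Y. De Castro, T. Espinasse and P. Rochet, *Estimating the transition matrix of a Markov chain observed at random times*, arXiv:1405.0384.

[13] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.

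## Appendix A: The two estimates used in the reconstruction

Since the means are finite, $\varphi_A'$ and $\varphi_B'$ are continuous on the closed right half-plane, with values $-\mu$ and $-1$ at the origin. Choose $u_0>0$ so small that

- $\operatorname{Re}\varphi_A'<0$ on the half-disc $H=\{|\theta|\le u_0,\ \operatorname{Re}\theta\ge0\}$, and
- $|\xi+\zeta|\le|\xi|/4$ on $\Gamma$ for $|u|\le u_0$.

Each law has a density away from zero, so $|\varphi(\theta)|<1$ for $\theta\neq0$ in the closed half-plane. By the Riemann–Lebesgue lemma, $\varphi(\theta)\to\varphi(\infty)<1$ as $|\theta|\to\infty$ there. Hence there is $\eta>0$ with
$$|1-\varphi_A(\theta)|\ge\eta,\qquad \mu|1-\varphi_B(\theta)|\ge\eta\qquad(|\theta|\ge u_0,\ \operatorname{Re}\theta\ge0).$$
Let $0<\delta\le\eta/8$ and $z=1-\delta$.

**There is a single zero.** Every zero of $\varphi_A-z$ in the closed half-plane lies in $H$. On this convex set, difference quotients of $\varphi_A$ are averages of $\varphi_A'$ and have negative real part. So $\varphi_A$ is injective on $H$. Since $\varphi_A(u_0)<z<\varphi_A(0)$, there is exactly one zero. It lies in $(0,u_0)$ and is simple.

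**Proof of (7).** We have $|\delta+\xi|\ge\max(\delta,|\xi|)$, and likewise for $\zeta$. At $u=0$, $K=0$. For $0<|u|\le u_0$,
$$|K|\le\frac{2\delta\,|\xi|/4}{|\xi|\,\delta}=\frac12 .$$
For $|u|\ge u_0$,
$$|K|\le2\delta\left(\frac1{|\xi|}+\frac1{|\zeta|}\right)\le\frac{4\delta}\eta\le\frac12 .\qquad∎$$

## Appendix B: Proof of Theorem 2

Statement 1 implies 2 by definition, and 3 implies 1 by the exchange lemma.

Assume 2. By (9), $v_A-v_{A'}$ equals a constant $c$ near $z=1$. After possibly exchanging the pairs, $c\ge0$. Then $\varphi_{A'}(\theta)=\varphi_A(\theta/(1+c\theta))$ for small $\theta>0$, and hence everywhere by analyticity. So $A'=A^c$.

By the exchange lemma, $(A,B)$ and $(A,(B')^c)$ now have the same frequencies. Applying (9) to the second clock shows that one of $B$ and $(B')^c$ is a blur of the other, by some amount $b\ge0$. Call their waiting times $Y$ and $Y^b$, and let $X$ be that of $A$. By (1), equality of $p(0,0)$ means
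$$\mathbb E\min(X,Y^b)=\mathbb E\min(X,Y).$$

Suppose $b>0$. Given $X>0$ and $Y>0$, the variable $Y^b$ has mean $Y$ and has positive probability on each side of $X$. The conditional mean of $\min(X,Y^b)$ is then strictly smaller than both $X$ and $Y$. If $X=0$ or $Y=0$, both minima vanish. This contradicts the equality, so $b=0$ and $B=(B')^c$. ∎

## Appendix C: Stability for finite clocks

Write $\pi$ for the coefficient vector of a pair, and $D(\pi)=(p(n,m))_{n,m\le L}$. Constants $C$ may change from line to line. We prove that
$$|\pi_1-\pi_2|\le C\,\|D(\pi_1)-D(\pi_2)\|^{1/k}\qquad(\pi_1,\pi_2\in\mathcal S).\tag{C1}$$

The coefficient distance is locally equivalent to $\operatorname{dist}$. Indeed, all zeros of $Q$ have negative real part, so $\omega\in L^1$ depends smoothly on the coefficients. The differential is injective, because $\dot PQ=P\dot Q$ with $P,Q$ coprime and $\deg\dot Q<\deg Q$ forces $\dot Q=\dot P=0$.

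Fix $\pi_0\in\mathcal S$. Let $\mathcal M$ be a small neighbourhood of $\pi_0$ among all pairs of real rational functions with monic denominators of degrees $r,s$, subject to
$$\deg P\le\deg Q,\qquad \varphi_A(0)=\varphi_B(0)=1,\qquad \varphi_B'(0)=-1 .$$
This is an open subset of an affine space. Its points need not describe probability laws. We define $p$ on $\mathcal M$ by (2), and means and variances by derivatives at the origin. Identity (4) remains valid.

### 1. Finitely many frequencies suffice

Put $U=(Q-P)/\theta$ for each clock, and let $R_A=Q_A-aP_A$ and $R_B=Q_B-bP_B$. For small $a,b$, all zeros of $R_A$ and $R_B$ lie in the open left half-plane, and
$$\Phi(a,b):=\sum_{n,m}p(n,m)a^nb^m=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{U_A(\theta)U_B(-\theta)}{R_A(\theta)R_B(-\theta)}\,d\theta .$$

Since $R_A(\theta)$ and $R_B(-\theta)$ are coprime, there are unique polynomials $E,F$ with $\deg E<r$, $\deg F<s$ and
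$$U_A(\theta)U_B(-\theta)=E(\theta)R_B(-\theta)+F(\theta)R_A(\theta).$$
This linear system has $r$ columns affine in $b$ and $s$ columns affine in $a$. Closing the contour to the left gives $\Phi=E_{r-1}/(1-a\varphi_A(\infty))$, where $E_{r-1}$ is the coefficient of $\theta^{r-1}$ in $E$.

By Cramer's rule, $\Phi=G/J$ for polynomials $G,J$ of degree at most $L/2$ in each of $a$ and $b$. They depend smoothly on $\pi$, and $J(0,0)\ne0$.

Suppose $D(\pi_1)=D(\pi_2)$. The polynomial $G_1J_2-G_2J_1=J_1J_2(\Phi_1-\Phi_2)$ has degree at most $L$ in each variable, and all its coefficients in that range vanish. So $\Phi_1=\Phi_2$. By Theorem 1, $D$ is injective on $\mathcal S$.

The same argument applies to $\dot GJ-G\dot J=J^2\dot\Phi$. Thus a variation with $\dot D=0$ has $\dot p(n,m)=0$ for all $n,m$.

### 2. There is only one invisible direction

Define a smooth local flow on $\mathcal M$ by
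$$g_c(\varphi_A,\varphi_B)=\left(\varphi_A\Big(\frac\theta{1+c\theta}\Big),\ \varphi_B\Big(\frac\theta{1-c\theta}\Big)\right).$$
In the variable $w=1/\theta$, Eq. (2) reads
$$p(n,m)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}x^ny^m(1-x)(1-y)\,dw .$$
The integrand is rational, is $O(w^{-2})$, and has no pole on the contour. The flow replaces $w$ by $w+c$, so it preserves $p$ for small $|c|$.

We claim that the direction of this flow, $(-\theta^2\varphi_A',\,\theta^2\varphi_B')$, spans the kernel of the differential of $D$ at $\pi_0$.

Take a variation with $\dot D=0$. By step 1 and (4), $\dot\Lambda$ vanishes on polynomials. With $W=((1-x)/iu)^2$,
$$\dot\Lambda[f]=\frac1{2\pi}\int\Big[(\dot x\,\partial_xf+\dot y\,\partial_yf)\,W+f\,\dot W\Big]du .$$
Here $\dot x,\dot y$ are bounded and $W,\dot W$ are integrable. So $\dot\Lambda$ is continuous under uniform convergence of $f$ and its gradient on $\Gamma$.

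Hold $\mu$ in (6) at its value for $\pi_0$. The Taylor series of each term of (8) converges in this sense, and by (7) so does the series (8) itself. Hence $\dot\Lambda[1/(x-z)]=0$ for $z$ near $1$.

For each such $z$, Eq. (5) persists near $\pi_0$, by continuity of the zeros of $P_A-zQ_A$. It follows that $\dot v_A$ is constant in $z$. Differentiating $\varphi_A(1/v_A(z))=z$ gives $\dot\varphi_A=-\beta_A\theta^2\varphi_A'$ for a constant $\beta_A$. By symmetry, $\dot\varphi_B=-\beta_B\theta^2\varphi_B'$.

Subtract $\beta_A$ times the flow direction. The remaining variation fixes $A$ and changes $\Pr_B(0|t)$ by $-(\beta_A+\beta_B)\frac{d}{dt}(t\omega_B)$. By (1) and integration by parts,
$$0=\dot p(0,0)=-(\beta_A+\beta_B)\int_0^\infty t\,\omega_A(t)\,\omega_B(t)\,dt .$$
The integral is positive, since both densities are analytic, non-negative and not identically zero. So $\beta_B=-\beta_A$, which proves the claim.

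### 3. Seriality controls the remaining direction

The flow changes $\sigma_B^2$ by $-2c$, so the level set of $\sigma_B^2$ through $\pi_0$ is transverse to it. By step 2, $D$ is an immersion on this level set, and hence locally bi-Lipschitz.

Let $\pi_1,\pi_2\in\mathcal S$ be near $\pi_0$, and put $\Delta=\|D(\pi_1)-D(\pi_2)\|$. Moving both points along the flow to the level set, we obtain a small $c$ with
$$|\pi_2-g_c\pi_1|\le C\Delta,\qquad|\pi_1-g_{-c}\pi_2|\le C\Delta .\tag{C2}$$
After relabelling, $c\ge0$. In particular $|\pi_1-\pi_2|\le C(c+\Delta)$, and it remains to bound $c$ when $c>0$.

Both pairs are serial, so comparing values at $\theta=\infty$ in (C2) gives
$$\varphi_{A_1}(1/c)\le C\Delta,\qquad\varphi_{B_2}(1/c)\le C\Delta .\tag{C3}$$

One clock of $\pi_0$ has onset order $\kappa\le k$. For all nearby pairs, the corresponding density satisfies $\omega^{(\kappa-1)}\ge\alpha_0>0$ on a fixed interval $[0,t_0]$. Take a smooth $h\ge0$ supported in $(0,1)$ with integral $1$. For $c\le t_0$, integration by parts gives
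$$\alpha_0c\le\int\omega^{(\kappa-1)}(t)\,h(t/c)\,dt\le c^{1-\kappa}\,\|h^{(\kappa-1)}\|_\infty\int_0^c\omega(t)\,dt .$$
Hence $\varphi(1/c)\ge e^{-1}\int_0^c\omega\ge c^k/C$. By (C3), $c\le C\Delta^{1/k}$, which proves (C1) near $\pi_0$.

If (C1) failed on $\mathcal S$, there would be sequences $\pi_1,\pi_2$ with $|\pi_1-\pi_2|^k/\Delta\to\infty$, and thus $\Delta\to0$. By compactness and injectivity of $D$, subsequences would converge to a common point. This contradicts the local bound.

Finally, assume equal precisions. The smooth function $\sigma_A^2/\mu^2-\sigma_B^2$ vanishes at $\pi_2$ and equals $2c(1+1/\mu)$ at $g_c\pi_1$. Then (C2) gives $c\le C\Delta$, so (C1) holds with $k$ replaced by $1$. ∎

## Appendix D: Sampling errors and proof of Theorem 3

### 1. Upper bounds

We first note that the stationary clock $B$ forgets its past exponentially fast, uniformly on $\mathcal S$. Its renewal density $\varrho$ has transform $P_B/(Q_B-P_B)$. This has a simple pole of residue $1$ at the origin, and all other poles have negative real part. By compactness, $|\varrho(t)-1|$ and $\Pr_B(0|t)$ decay exponentially, with uniform constants.

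At time $t$ after a tick, the wait $\tau$ until the next tick has density
$$\omega_B(t+\tau)+\int_0^t\varrho(t-t')\,\omega_B(t'+\tau)\,dt' .$$
This is exponentially close in $L^1$ to the stationary density $\int_0^\infty\omega_B(t'+\tau)\,dt'$.

Now consider two events of $B$ separated by a time gap $t$. Except with exponentially small probability, $B$ ticks in the first half of the gap. Conditioning on the first such tick bounds the covariance of the events by $Ce^{-\gamma t}$, for some $\gamma>0$ uniform on $\mathcal S$.

Let $N'=\lfloor N/(2+2\max_{\mathcal S}\mu)\rfloor$. Let $I_i$ indicate that the $i$-th tick of $A$, at time $S_i$, opens a block counted by $p(n,m)$. Define
$$\hat p(n,m)=\frac1{N'}\sum_{i=1}^{N'}I_i ,$$
and set $\hat p=0$ if the record is too short to evaluate these indicators.

A record that is too short requires $N-N'-2L-1$ waiting times of $B$ to add up to less than $S_{N'}$. The difference of these two sums has mean at least $N/2-2L-1$ and variance $O(N)$. This event therefore has probability $O(1/N)$.

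We have $\mathbb EI_i=p(n,m)$. Given $A$, the indicator $I_i$ depends only on $B$ in $(S_i,S_{i+n+1}]$. The variance of $\sum_iI_i$ splits into two parts.

- Since $B$ is stationary, $\mathbb E[I_i|A]$ is a function of $n+1$ consecutive waiting times of $A$. These conditional means contribute $O(N)$.
- For $j=i+n+1+l$ with $l\ge0$, the conditional covariance of $I_i$ and $I_j$ has expectation at most $C\varphi_A(\gamma)^l$. This is summable in $l$, and the remaining terms number $O(N)$. So the conditional covariances also contribute $O(N)$.

Thus $\mathbb E\|\hat p-D(\pi)\|^2\le C/N$. The estimate $\hat\pi$ satisfies $\|D(\hat\pi)-D(\pi)\|\le2\|\hat p-D(\pi)\|$. Markov's inequality and (C1) give (a). The last paragraph of Appendix C gives (b).

### 2. Lower bound

We use Le Cam's two-point method [13]. Let $(A,B)$ be the classical pair in (c), and put $\varepsilon_A=\varphi_A(1/c)$ and $\varepsilon_B=\varphi_B(1/c)$. As $c\to0$, these are of exact order $c^{\kappa_A}$ and $c^{\kappa_B}$.

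Let $\tilde A$ be $A^c$ conditioned on a non-zero waiting time, so that
$$\varphi_{\tilde A}=\frac{\varphi_{A^c}-\varepsilon_A}{1-\varepsilon_A} .$$
This clock is serial, has degree $r$, and tends to $A$ as $c\to0$. It is also classical: sample the chain of $A$ at Poisson times, and give each sampled state an exponential holding time. Define $\tilde B$ likewise.

For small $c$, both $(\tilde A,B)$ and $(A,\tilde B)$ lie in $\mathcal S$, after rescaling time in the latter so that $\mu_B=1$.

**The two pairs are separated.** If $k\ge2$, their values of $\sigma_A^2$ differ by $2c\mu+O(c^2)$. If $k=1$, their ratios of means are $\mu/(1-\varepsilon_A)$ and $\mu(1-\varepsilon_B)$, which differ by at least $c/C$. In both cases $\operatorname{dist}\ge c/C$.

**Their records are close.** Since $B$ is classical, it can be realised as a discrete Markov chain that steps at the points of an independent Poisson process of some rate $\nu$ (uniformisation [8]). The record is then a fixed random function of the i.i.d. numbers of Poisson points in $N$ waiting times of the first clock.

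If these numbers have law $q$ for $\tilde A$, they have law $\varepsilon_A\delta_0+(1-\varepsilon_A)q$ for $A^c$. The $\chi^2$-divergence of the second law from the first is $\varepsilon_A^2(1/q_0-1)$, and $q_0=\varphi_{\tilde A}(\nu)$ stays bounded away from zero. Relative entropy is additive and is bounded by the $\chi^2$-divergence. By Pinsker's inequality, the records of $(\tilde A,B)$ and $(A^c,B)$ are therefore within $C\varepsilon_A\sqrt N$ in total variation.

Uniformising $A$ instead shows that the records of $(A,\tilde B)$ and $(A,B^c)$ are within $C\varepsilon_B\sqrt N$. The stationary initial delay makes no contribution here, because it has the same law for $\tilde B$ and $B^c$.

By the exchange lemma, the records of $(A^c,B)$ and $(A,B^c)$ have the same law. So the records of $(\tilde A,B)$ and $(A,\tilde B)$ are within $Cc^k\sqrt N$ in total variation.

Choose $c$ to be a small constant times $N^{-1/(2k)}$, so that this bound is at most $1/2$. Under one of the two pairs, any estimator then errs by at least half their separation with probability at least $1/4$. This proves (c). ∎
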